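\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{defi}{Definition}[section]
\newtheorem{theorem}[defi]{Theorem}
\newtheorem{lemma}[defi]{Lemma}
\newtheorem{proposition}[defi]{Proposition}
\newtheorem{remarks}[defi]{Remarks}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sfg}{\mathsf{g}}
\newcommand{\sfc}{\mathsf{c}}
\newcommand{\sfJ}{\mathsf{J}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\ccor}{c_{\mathrm{cor}}}
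\newcommand{\wa}{w^{\mathrm{app}}}
\DeclareMathOperator{\divergence}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\Ret}{Re}
\DeclareMathOperator{\supp}{supp}
\allowdisplaybreaks

\begin{document}

\title[Non-uniqueness for Hibler's sea ice model]{Non-Uniqueness of Smooth Solutions to Hibler's Sea Ice Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is shown that Hibler's coupled viscous-plastic sea ice model, with its original rheology, does not determine the motion of the ice, even in the class of $C^\infty$ solutions. A uniform ice cover starts from rest and is driven by a constant wind, an affine ocean current and an affine sea surface slope. For a suitable smooth dependence of current and slope on time there is, besides the uniform solution, a continuum of smooth solutions with the same initial data. They differ from the uniform one by spatially periodic functions and develop a thickness pattern which is present neither in the data nor in the forcing. The pattern is produced by an infinite cascade of nonlinear wave interactions descending from infinite frequency.
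\end{abstract}

\maketitle

\section{Introduction}

Pack ice yields once its internal stress reaches a threshold, and this threshold drops as the ice becomes thinner and less compact. Hibler \cite{Hib79} built these two facts into a system of partial differential equations for the velocity, the thickness and the compactness of the ice. His system underlies the sea ice component of most climate models. Its use for prediction presupposes that the initial state and the forcing determine the evolution.

The rigorous analysis of the model began with the work of Brandt, Disser, Haller-Dintelmann and Hieber \cite{BDHH22} and of Liu, Thomas and Titi \cite{LTT22}. Both papers regularize the stress so that it never reaches the yield curve, and both prove local existence and uniqueness of strong solutions. The first one adds diffusion of thickness and compactness and also obtains global solutions near constant equilibria. For the regularized system without diffusion see also Brandt \cite{Bra25}.

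More recent work treats the momentum equation with prescribed mass and ice strength. Dingel and Disser \cite{DD25} prove global existence and uniqueness for a stress with cut-offs. Denk, Gmeineder and Hieber \cite{DGH25} construct solutions for the unregularized stress. Schneider \cite{Sch26} allows degenerate coefficients and proves uniqueness if the strength does not depend on time. A one-dimensional plastic limit is studied in \cite{LTT26}. The removal of the regularization in the multi-dimensional model is described as a major open problem in \cite{BLTT26}.

For the coupled system with the original stress, instabilities of linearized or simplified equations were found by Gray and Killworth \cite{GK95}, Gray \cite{Gra99}, Pritchard \cite{Pri05} and Guba, Lorenz and Sulsky \cite{GLS13}. Such results do not decide uniqueness: the Cauchy problem for Laplace's equation is unstable, but has at most one solution. Uniqueness is among the open questions listed in \cite{BDHH22}. There the non-uniqueness theorem of Burczak, Modena and Sz\'ekelyhidi \cite{BMS21} for weak solutions of power-law fluids is mentioned as a point of comparison.

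In this article we show that uniqueness fails for Hibler's model, and that it fails already for $C^\infty$ solutions. Ice of constant thickness starts from rest and is deformed at a spatially constant rate. At a certain instant, a continuum of smooth solutions branches off from this uniform flow. They have periodic thickness patterns, although data and forcing contain no oscillation in space. The effect is nonlinear: in the linearization at the uniform flow, each Fourier mode solves an ordinary differential equation with smooth coefficients, so the linearized problem has at most one solution. To our knowledge this is the first non-uniqueness result for the model.

The mechanism is the following. Suppose that both principal strain rates are positive and that their ratio is of order $\nu\ll1$. Then short thickness waves with wave vector along the main axis of stretching grow at a rate of order $\nu^{-2}$, while other directions grow much more slowly. We let $\nu(t)\to0$ as $t\downarrow0$, and we turn the axis by a small step between consecutive time windows $[t_{n+1},t_n]$, where $t_n\downarrow0$. In each window a group of nearly parallel waves is amplified. Their quadratic interaction generates waves of much lower frequency, which are amplified in the next window. All later waves are in this way stored as side bands of the earlier ones. As $t\downarrow0$, the amplitudes tend to zero faster than any power of the wavelengths.

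Several of these ideas have predecessors. A relay of waves with frequencies tending to infinity is the classical device behind the linear counterexamples to uniqueness of Pli\'s \cite{Pli61} and of Colombini, Jannelli and Spagnolo \cite{CJS87}. There the waves are coupled through specially chosen coefficients, whereas here the coupling has to come from Hibler's stress. Smooth non-uniqueness for certain specially constructed analytic nonlinear systems is due to M\'etivier \cite{Met93}. An inverse cascade driven by quadratic interactions was used by Coiculescu and Palasek \cite{CP25} for the Navier--Stokes equations with critical data. Vishik \cite{Vis18} and Albritton, Bru\'e and Colombo \cite{ABC22} derive non-uniqueness from the instability of a forced flow, with a singular force. Our passage from approximate to exact solutions follows the idea of Grenier \cite{Gre00}.

The article is organized as follows. Section 2 contains the model and the main result. In Section 3 we define the uniform flow and derive the equation for its perturbations. Section 4 gives a weighted maximal regularity estimate for the linearization, whose ellipticity degenerates at $t=0$. Section 5 is devoted to the growth and the interaction of waves. The cascade is assembled in Section 6, and the main theorem is proved in Section 7.

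\section{Hibler's Viscous-Plastic Sea Ice Model and Main Result}

The unknowns are the velocity $u$, the mean thickness $h>0$ and the compactness $a\in(0,1)$. In the absence of freezing, melting and artificial diffusion they satisfy
\begin{equation}\label{eq:model}
\left\{\begin{aligned}
m(\partial_tu+u\cdot\nabla u)&=\divergence\sigma-m\ccor\sfJ u-mg\nabla H+\tau_{\rm atm}+\tau_{\rm ocean},\\
\partial_th+\divergence(uh)&=0,\\
\partial_ta+\divergence(ua)&=0 .
\end{aligned}\right.
\end{equation}
Here $m=\rho_{\rm ice}h$, the matrix $\sfJ$ is the rotation by $\pi/2$, $\ccor\in\R$ is the Coriolis parameter, $g>0$ is the gravity and $H$ is the sea surface height. The wind $U_{\rm atm}$ and the current $U_{\rm ocean}$ exert the forces
\begin{gather*}
\tau_{\rm atm}=\rho_{\rm atm}C_{\rm atm}|U_{\rm atm}|R_{\rm atm}U_{\rm atm},\qquad \tau_{\rm ocean}=\fd(U_{\rm ocean}-u),\\
\fd(U):=\rho_{\rm ocean}C_{\rm ocean}|U|R_{\rm ocean}U,
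\end{gather*}
with positive densities and drag coefficients and with rotation matrices $R_{\rm atm}$, $R_{\rm ocean}$.

For a $2\times2$ matrix $Z$ we put
\[
\sh Z=(Z_{11}-Z_{22},\,Z_{12}+Z_{21}),\qquad \triangle(Z)=\big((\tr Z)^2+e^{-2}|\sh Z|^2\big)^{1/2},
\]
where $e>0$ is the axis ratio of the yield ellipse. Hibler's stress is
\[
\sigma=P(h,a)\,\Sigma(\nabla u),\qquad P(h,a)=p^*h\exp(-c(1-a)),
\]
with constants $p^*,c>0$. The symmetric matrix $\Sigma(E)$ is defined by
\begin{equation}\label{eq:stress}
\Sigma(E):Z=\frac{\tr E\,\tr Z+e^{-2}\sh E\cdot\sh Z}{2\max\{\triangle(E),\triangle_{\min}\}}-\frac12\tr Z\qquad\text{for all }Z .
\end{equation}
The constant $\triangle_{\min}>0$ expresses Hibler's upper bound on the viscosities. The ice flows plastically where $\triangle(\nabla u)>\triangle_{\min}$.

We place the initial time at $t=-1$, so that the branching occurs at $t=0$. The ice starts from rest:
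\begin{equation}\label{eq:data}
u(-1,x)=0,\qquad h(-1,x)=h_0,\qquad a(-1,x)=a_0,\qquad x\in\R^2 .
\end{equation}

\begin{theorem}[Non-uniqueness of smooth solutions]\label{thm:main}
Let $h_0>0$, $a_0\in(0,1)$ and $U_{\rm atm}\in\R^2\setminus\{0\}$ be constants. There exist $T>0$, a matrix function $\bA\in C^\infty([-1,T];\R^{2\times2})$, a current $U_{\rm ocean}=\bA(t)x+U_*$ with constant $U_*$, and a surface height $H(t,x)$ which is a quadratic form in $x$ with coefficients in $C^\infty([-1,T])$, such that the following holds.

{\rm a)} Problem \eqref{eq:model}, \eqref{eq:data} has a uniform solution $(\bA(t)x,\bar h(t),\bar a(t))$.

{\rm b)} For every $\ell\in[1,2]$ it has a further solution
\[
(u^\ell,h^\ell,a^\ell)\in C^\infty([-1,T]\times\R^2)^4,
\]
which equals the uniform solution for $t\le0$. The functions $u^\ell-\bA(t)x$, $h^\ell$ and $a^\ell$ are periodic with respect to the lattice $2\pi\bF(t)\Z^2$, where $\bF'=\bA\bF$ and $\bF(0)=I$. At the times $t_n=1/(n\log100)$,
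\begin{equation}\label{eq:pattern}
\Big\|\frac{h^\ell(t_n)}{\bar h(t_n)}-1\Big\|_\infty=(\ell+o(1))\exp\Big(-\frac25\,100^n\Big),\qquad n\to\infty .
\end{equation}
In particular, on every interval $(0,T')$ these solutions differ from each other and from the uniform solution.

{\rm c)} They satisfy $h^\ell>0$ and $0<a^\ell<1$. For $t\ge0$ one has $\triangle(\nabla u^\ell)>\triangle_{\min}$, and for $t>0$ both principal strain rates are positive.
\end{theorem}

\begin{remarks}{\rm
a) All these solutions satisfy the local energy balance with equality. Hence uniqueness, and also weak--strong uniqueness, fails in every class of weak solutions which contains the smooth ones, whether or not an energy inequality is imposed.

b) By part c), the restrictions to $[0,T]$ also solve the ideal plastic model with $\triangle_{\min}=0$. The same is true for every variant of the model which modifies the stress only for $\triangle\le\triangle_{\min}$.

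c) Let $\sigma_\delta$ be the stress used in \cite{BDHH22}, in which the maximum in \eqref{eq:stress} is replaced by $(\delta+\triangle^2)^{1/2}$. Then $(u^\ell,h^\ell,a^\ell)$ solves \eqref{eq:model} with $\sigma_\delta$ in place of $\sigma$, provided $\divergence(\sigma-\sigma_\delta)$ is added to the wind stress. This term vanishes for $t\le0$ and is $O(\delta)$ in every $C^k$-norm. So the limit $\delta\to0$ cannot select a solution in a way that is stable under $C^\infty$-small changes of the wind.

d) The theorem concerns a periodic cell which deforms with the mean flow, and a forcing whose time dependence we choose. We make no claim about closed basins with no-slip coasts, about unforced flows, or about the system with diffusion.}
\end{remarks}

\section{Hibler's Stress near a Uniform Flow}

We write $(\nabla u)_{ij}=\partial_ju_i$ and take the divergence of a matrix field row by row. Let
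\[
\psi(\theta)=\tfrac12\big(\sqrt{1+e^{-2}|\theta|^2}-1\big),\qquad\theta\in\R^2 .
\]
This function is positive for $\theta\neq0$, and its Hessian is positive definite. If $\tr E>\triangle_{\min}$ and $\theta_E=\sh E/\tr E$, then \eqref{eq:stress} becomes
\begin{equation}\label{eq:psi}
\Sigma(E):Z=\psi(\theta_E)\tr Z+\nabla\psi(\theta_E)\cdot(\sh Z-\theta_E\tr Z).
\end{equation}

We first define the uniform flow. Fix $d>\triangle_{\min}$ and a smooth nondecreasing function $\varrho$ with $\varrho=0$ on $(-\infty,0]$ and $\varrho=1$ on $[1,\infty)$. The symmetric matrix $A(t)$ is given by
\begin{gather*}
\tr A(t)=d\varrho(t+1),\qquad \sh A(t)=d\varrho(t+1)\,\theta(t),\\
\theta(t)=(1-\nu(t))\big(\cos2\alpha(t),\sin2\alpha(t)\big),
\end{gather*}
where $\nu=\alpha=0$ for $t\le0$. Thus $\theta(0)=b_0:=(1,0)$. Put
\begin{gather*}
(\bar h,\bar a)(t)=(h_0,a_0)\exp\Big(-\int_{-1}^t\tr A\Big),\qquad \bar m=\rho_{\rm ice}\bar h,\qquad\bar P=P(\bar h,\bar a),\\
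K=(1+c\bar a)\bar P,\qquad B=\frac{\bar P}{d}\nabla^2\psi(\theta),\qquad c_*=K(0)\,\psi(b_0)\,B(0)^{-1}b_0\cdot b_0>0 .
\end{gather*}
The constant $c_*$ does not depend on the values of $\nu$ and $\alpha$ for $t>0$. These are chosen as follows:
\begin{gather}
s(t)=\exp(1/t),\qquad\Lambda(t)=-s'(t)=t^{-2}s(t),\qquad\nu(t)=(c_*/\Lambda(t))^{1/2},\label{eq:nu}\\
s_n=100^n=s(t_n),\qquad\alpha_n=2^{-n},\notag\\
\alpha(t)=\alpha_n-\alpha_{n+1}\,\varrho\Big(1+n\Big(\frac{s(t)}{s_{n+1}}-1\Big)\Big),\qquad t\in[t_{n+1},t_n],\quad n\ge2 .\notag
\end{gather}
Note that $s$ decreases as time increases. In the window $[t_{n+1},t_n]$ the angle $\alpha$ first moves from $\alpha_{n+1}$ to $\alpha_n$. This happens while $(1-\frac1n)s_{n+1}\le s\le s_{n+1}$, a period which we call a \emph{turn}. Afterwards $\alpha=\alpha_n$. On this window $\partial_t^j\alpha=O(n^{C_j}2^{-n})$, so $\alpha$ and $\nu$ vanish to infinite order at $t=0$ and $A$ is smooth. We only consider times so small that $t\le t_2$ and $\nu\le1/2$. For $t\ge0$ the eigenvalues of $A$ are $d(1-\nu/2)$ and $d\nu/2$.

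To accommodate the Coriolis force, let
\[
\varpi=\frac{\ccor}{2}\Big(\frac{\bar h}{h_0}-1\Big),\qquad R'=\varpi\sfJ R,\quad F'=AF,\quad R(0)=F(0)=I,
\]
and set $\bA=RAR^T+\varpi\sfJ$. Then $\bA(-1)=0$ and $\bF=RF$. The antisymmetric part of $\bA'+\bA^2+\ccor\sfJ\bA$ equals $(\varpi'+(\varpi+\ccor/2)\tr A)\sfJ=0$. We may therefore define the quadratic form $H$ by
\[
-g\nabla H=(\bA'+\bA^2+\ccor\sfJ\bA)x .
\]
Finally, let $U_*\ne0$ be the solution of $\fd(U_*)=-\tau_{\rm atm}$, and let $U_{\rm ocean}=\bA x+U_*$. The stress of $(\bA x,\bar h,\bar a)$ is constant in space, so this triple solves \eqref{eq:model}, \eqref{eq:data}. This proves part a) of Theorem \ref{thm:main}.

We look for other solutions for $t\ge0$ in Lagrangian form. Given a small function $w(t,y)$, $y\in\T^2=\R^2/2\pi\Z^2$, put
\[
v=\partial_tw-Aw,\qquad \bar\nabla w=(\nabla_yw)F^{-1},\qquad G=\bar\nabla w,\qquad D=\det(I+G),\qquad p=-\tr G .
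\]
The divergence associated with $\bar\nabla$ is denoted by $\overline{\divergence}$. Since $\partial_tG=\bar\nabla v+AG-GA$, we have
\begin{equation}\label{eq:p}
\partial_tp=-\overline{\divergence}\,v .
\end{equation}
Define $X(t,y)=R(t)(F(t)y+w(t,y))$ and
\begin{equation}\label{eq:lag}
u\circ X=\partial_tX=\bA X+Rv,\qquad h\circ X=\bar h/D,\qquad a\circ X=\bar a/D .
\end{equation}
Then the two continuity equations hold. By the isotropy of $\Sigma$ and Piola's identity, the momentum equation is equivalent to
\begin{equation}\label{eq:full}
\begin{aligned}
\bar m\big(\partial_tv+(A+(2\varpi+\ccor)\sfJ)v\big)={}&\overline{\divergence}\Big(P\Big(\frac{\bar h}D,\frac{\bar a}D\Big)\,\Sigma\big(A+\bar\nabla v\,(I+G)^{-1}\big)\cof(I+G)\Big)\\
&+D\,R^T\big(\fd(U_*-Rv)-\fd(U_*)\big).
\end{aligned}
\end{equation}
This equation is invariant under translations of $y$. Its nonlinearities are smooth near $(G,\bar\nabla v,v)=0$, uniformly down to $t=0$, because $d>\triangle_{\min}$ and $U_*\neq0$.

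From now on $\psi$ and $\nabla\psi$ are evaluated at $\theta(t)$, and we write
\[
\zeta(Z)=\sh Z-\theta\tr Z .
\]
We have $\theta_{A+Z}-\theta=\zeta(Z)/(d+\tr Z)$. Taylor expansion of \eqref{eq:psi} in this quantity gives
\begin{equation}\label{eq:taylor}
\begin{aligned}
\bar P\,\Sigma(A+Z):Z'={}&\bar P\big(\psi\tr Z'+\nabla\psi\cdot\zeta(Z')\big)+B\zeta(Z)\cdot\zeta(Z')\\
&-\frac1d\Big(\frac12\tr Z'\;B\zeta(Z)\cdot\zeta(Z)+\tr Z\;B\zeta(Z)\cdot\zeta(Z')\Big)\\
&+\frac{\bar P}{2d^2}\nabla^3\psi[\zeta(Z),\zeta(Z),\zeta(Z')]+O(|Z|^3|Z'|).
\end{aligned}
\end{equation}
Moreover $\cof(I+G)=I+\cof G$ and $\overline{\divergence}\cof G=0$. Hence \eqref{eq:full} takes the form
\begin{equation}\label{eq:LN}
\cL w=\cN(w),
\end{equation}
where
\begin{gather*}
\cL w=\bar m\,\partial_tv+L(t)v-\overline{\divergence}\,\sigma',\qquad
\cN(w)=\overline{\divergence}\,\cS(t,G,\bar\nabla v)+q(t,G,v),\\
\sigma':Z=B\zeta(\bar\nabla v)\cdot\zeta(Z)+Kp\big(\psi\tr Z+\nabla\psi\cdot\zeta(Z)\big).
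\end{gather*}
Here $L(t)$ is a smooth real matrix function, and $\cS$, $q$ are smooth and vanish to second order at the origin.

Let $\cN_2$ and $\cS_2$ be the symmetric bilinear forms given by the quadratic parts of $\cN$ and $\cS$, extended bilinearly to complex arguments.

\begin{lemma}\label{lem:quad}
Let $G_1,G_2,Z_1,Z_2,Z$ be complex matrices, $\zeta_i=\zeta(Z_i)$ and $\zeta=\zeta(Z)$. Then
\[
2\cS_2\big((G_1,Z_1),(G_2,Z_2)\big):Z=-\frac1d\big(\tr Z\;B\zeta_1\cdot\zeta_2+\tr Z_1\,B\zeta_2\cdot\zeta+\tr Z_2\,B\zeta_1\cdot\zeta\big)
\]
up to an error bounded by a constant times
\[
\big(|\zeta_1||\zeta_2|+|G_1||Z_2|+|G_2||Z_1|\big)|\zeta|+\big(|G_1||\zeta_2|+|G_2||\zeta_1|+|G_1||G_2|\big)|Z| .
\]
\end{lemma}

\begin{proof}
The main term and the error $|\zeta_1||\zeta_2||\zeta|$ come from the quadratic terms in \eqref{eq:taylor}. There are three other kinds of quadratic terms in the stress in \eqref{eq:full}. The first is $-B\zeta(\bar\nabla v\,G)\cdot\zeta(Z)$, which comes from $(I+G)^{-1}$. The second consists of products of $B\zeta(\bar\nabla v)$ with terms linear in $G$, which come from $P$ and from the cofactor. The third consists of terms quadratic in $G$. Polarizing gives the stated bound.
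\end{proof}

\section{The Linearized Operator: Ellipticity and Maximal Regularity}

Let $k\in\Z^2\setminus\{0\}$ and write
\begin{gather*}
F^{-T}k=\kappa\xi,\qquad\kappa>0,\qquad\xi=(\cos\beta,\sin\beta),\qquad b=(\cos2\beta,\sin2\beta),\\
\omega=1-\theta\cdot b=\nu+2(1-\nu)\sin^2(\beta-\alpha).
\end{gather*}
From $(F^{-T}k)'=-AF^{-T}k$ we get $\kappa'=O(\kappa)$ and
\begin{equation}\label{eq:beta}
\beta'=\tfrac d2(1-\nu)\sin2(\beta-\alpha).
\end{equation}
For $V\in\C^2$ put $\zeta_V=\zeta(V\otimes\xi)$. A direct computation gives
\begin{equation}\label{eq:zeta}
\zeta_V=(\xi\cdot V)(b-\theta)+(\sfJ\xi\cdot V)\,\sfJ b,\qquad b\cdot\zeta_V=\omega\;\xi\cdot V,\qquad|V|\le C\omega^{-1}|\zeta_V| .
\end{equation}
In particular, $V\mapsto\zeta_V$ is bijective for $t>0$. Define a real symmetric matrix $M$ and a real vector $\sfc$ by
\[
MV\cdot V'=B\zeta_V\cdot\zeta_{V'},\qquad\sfc\cdot V=K(\psi\;\xi\cdot V+\nabla\psi\cdot\zeta_V).
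\]
They are bounded together with their time derivatives, uniformly in $k$.

A \emph{wave} of frequency $k$ is a function $W=\hat w(t)\exp(ik\cdot y)$. Let $\hat v=\hat w'-A\hat w$. We describe the wave by $Y=i\kappa\hat w$, $V=i\kappa\hat v$ and $p=-\xi\cdot Y$. The amplitudes of $G$ and $\bar\nabla v$ are then $Y\otimes\xi$ and $V\otimes\xi$. In view of \eqref{eq:p}, the equation $\cL W=\hat f\exp(ik\cdot y)$ reads
\begin{equation}\label{eq:mode}
V'+L_1V=\frac{\kappa^2}{\bar m}\big(\sfg-MV-p\,\sfc\big),\qquad p'=-\xi\cdot V,\qquad Y'=V+L_2Y,
\end{equation}
where $\sfg=i\hat f/\kappa$ and the matrices $L_1,L_2$ are bounded uniformly in $k$.

\begin{lemma}\label{lem:symbol}
Let $t>0$ and put
\[
r=M^{-1}\xi,\qquad r_*=M^{-1}\sfc,\qquad\lambda=\xi\cdot r_*=\sfc\cdot r,\qquad\lambda_0=\frac{K\psi\,B^{-1}b\cdot b}{\omega^2}.
\]
Then $M\ge C^{-1}\omega^2\ge C^{-1}\nu^2$, and
\begin{equation}\label{eq:r}
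\begin{gathered}
B\zeta_r=\frac b\omega,\qquad\xi\cdot r=\frac{B^{-1}b\cdot b}{\omega^2},\\
B\zeta_{r_*}=K\Big(\frac{\psi b}{\omega}+\nabla\psi\Big),\qquad\lambda=\lambda_0+O(\omega^{-1}).
\end{gathered}
\end{equation}
Moreover, $\sup_k\lambda_0\le(1+o(1))\Lambda(t)$ as $t\downarrow0$.
\end{lemma}

\begin{proof}
The lower bound for $M$ follows from \eqref{eq:zeta}. Since $\xi\cdot V=b\cdot\zeta_V/\omega$ and $\zeta_V$ ranges over all of $\R^2$, the equations $Mr=\xi$ and $Mr_*=\sfc$ yield \eqref{eq:r}. For the last assertion fix $\epsilon>0$ and let $t$ be small. If $|b-b_0|\ge\epsilon$, then $\lambda_0\le C_\epsilon$. Otherwise $K\psi B^{-1}b\cdot b\le c_*+C\epsilon$ and $\omega\ge\nu$, and \eqref{eq:nu} applies.
\end{proof}

So no wave grows essentially faster than $\exp(-s(t))$, and we can solve the linear problem in spaces with the weight $\exp(\frac{11}{10}s)$. All Sobolev norms below are taken over $\T^2$. Let $\E_T$ and $\F_T$ be the Banach spaces with the norms
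\begin{align*}
\|w\|_{\E_T}&=\sup_{0<t\le T}\exp(\tfrac{11}{10}s)\big(\|w\|_{H^4}+\|v\|_{H^3}\big)+\big\|\nu\exp(\tfrac{11}{10}s)\,v\big\|_{L_2(0,T;H^4)},\\
\|f\|_{\F_T}&=\big\|\nu^{-1}\exp(\tfrac{11}{10}s)f\big\|_{L_2(0,T;H^2)} .
\end{align*}

\begin{proposition}\label{prop:mr}
For all small $T>0$ the operator $\cL$ has a linear right inverse $\cL^{-1}:\F_T\to\E_T$. It commutes with translations, and its norm is bounded independently of $T$.
\end{proposition}

\begin{proof}
By density we may assume that $f$ is a trigonometric polynomial which vanishes for $t$ near $0$. We solve for each Fourier mode with zero initial data. Let $\cE=\bar m|\hat v|^2+K\psi|p|^2$. For $k\neq0$ the equations give
\[
\tfrac12\cE'\le-MV\cdot\overline V+2K\psi|p||\xi\cdot V|+C|p||\zeta_V|+C\cE+|\hat f||\hat v| .
\]
By \eqref{eq:zeta} and the Cauchy--Schwarz inequality, $\omega^2|\xi\cdot V|^2\le(B^{-1}b\cdot b)\,MV\cdot\overline V$. Hence
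\[
2K\psi|p||\xi\cdot V|\le\tfrac{19}{20}MV\cdot\overline V+\tfrac{20}{19}\lambda_0\cE .
\]
The remaining part of $MV\cdot\overline V$ controls $|\zeta_V|^2$ and $\nu^2|k|^2|\hat v|^2$. With Young's inequality and Lemma \ref{lem:symbol} we obtain, for small $T$,
\[
\cE'+C^{-1}\nu^2\langle k\rangle^2|\hat v|^2\le\tfrac{11}{5}\Lambda\cE+C\nu^{-2}\langle k\rangle^{-2}|\hat f|^2 .
\]
For $k=0$ we have $p=0$ and $\bar m\hat v'+L\hat v=\hat f$, so the same inequality holds. Now multiply by $\langle k\rangle^6\exp(\frac{11}5s)$, use $s'=-\Lambda$, integrate in time and sum over $k$. This bounds both terms in $\|w\|_{\E_T}$ which contain $v$. Finally, since $\nu^{-2}=\Lambda/c_*$,
\[
\|w(t)\|_{H^4}\le C\int_0^t\|v\|_{H^4}\le C\|f\|_{\F_T}\Big(\int_0^t\Lambda\exp(-\tfrac{11}5s)\Big)^{1/2}\le C\|f\|_{\F_T}\exp(-\tfrac{11}{10}s(t)).\qedhere
\]
\end{proof}

\section{Growth and Interaction of Waves}

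In this section $n$ is large. Constants $C$ and terms $o(\cdot)$, which refer to $n\to\infty$, are uniform in all other parameters. We use the time intervals
\[
I_n=\{t: s_n/4\le s(t)\le3s_{n+1}\},\qquad J_n=\{t:s_n/4\le s(t)\le3s_n\}.
\]
Their lengths are of order $n^{-2}$. The intervals $J_n$ are pairwise disjoint, and $J_n\cup J_{n+1}\subset I_n$. On $I_n$ we have $\nu^{-2}\le Cn^2s_n$. Hence $M^{-1}$, $r$, $r_*$, $\lambda$ and their first time derivatives are bounded there by $s_n^C$.

Let $\kappa_n=2^{n^3}$. This number exceeds every fixed power of $s_n$, while $\log\kappa_n=o(s_n)$. Let $k_n\in\Z^2$ be a lattice point nearest to $\kappa_nF(t_n)^T(\cos\alpha_n,\sin\alpha_n)$. The frequencies of \emph{level} $n$ are the elements of
\[
\cK_n=\big\{k\in\Z^2:\ \min\{|k-k_n|,|k-2k_n|\}\le2^{-n^2}\kappa_n\big\}.
\]
For $k\in\cK_n$ and $t\in I_n$ put
\[
\phi(t)=\exp\Big(\int_t^{t_n}\lambda\Big),\qquad\bar s_n(t)=\min\big\{\max\{s(t),s_n\},s_{n+1}\big\}.
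\]
The first lemma says that a wave of level $n$ grows at the maximal rate in its own window and hardly at all in the two adjacent ones.

\begin{lemma}\label{lem:growth}
For $k\in\cK_n$ we have on $I_n$
\[
b=b_0+o(1),\quad\omega\le C4^{-n},\quad\lambda=(c_*+o(1))\omega^{-2},\quad\log\phi=\bar s_n-s_n+o(s_n).
\]
In particular, $\phi$ is decreasing.
\end{lemma}

\begin{proof}
We have $\beta(t_n)=\alpha_n+O(2^{-n^2})$, and $\alpha_{n+1}\le\alpha\le\alpha_{n-1}$ on $I_n$. By \eqref{eq:beta} and Gronwall's lemma, $\beta=\alpha_n+o(2^{-n})$ on $I_n$. Together with \eqref{eq:r} this gives the first three assertions.

To compute $\int\lambda$ we distinguish three cases. On the part of $[t_{n+1},t_n]$ where $\alpha=\alpha_n$, equation \eqref{eq:beta} gives $\beta-\alpha=O(2^{-n^2})$. There $\omega=(1+o(1))\nu$ and $\lambda=(1+o(1))\Lambda=-(1+o(1))s'$. On the two turns contained in $I_n$ we have $\lambda\le C\Lambda$, so they contribute $O(s_n/n)$. On the rest of $I_n$ we have $\alpha=\alpha_{n\pm1}$. There $|\beta-\alpha|\ge2^{-n-2}$ and $\lambda\le C16^n=o(s_n)$.
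\end{proof}

At these high frequencies inertia is negligible and the velocity is determined by $p$. The following definition records this.

\begin{defi}{\rm
A wave of frequency $k\in\cK_n$ is \emph{admissible} if on $J_n$ it solves \eqref{eq:mode} with $\sfg=0$ and satisfies
\[
p(t_n)=1,\qquad|\phi p-1|\le\frac1n,\qquad|V+p\,r_*|\le|p|,\qquad|Y|\le n|p| .
\]}
\end{defi}

The admissible waves of a given frequency, restricted to $J_n$, form a compact subset of a finite-dimensional space.

\begin{lemma}\label{lem:forced}
Let $k\in\cK_n$ and $\sfg\in C(I_n;\C^2)$. Let $W$ solve \eqref{eq:mode} with $Y=V=0$ at the left endpoint of $I_n$, and put $\cG(t)=\int^t\phi|\sfg|$, where the integral starts at this endpoint.

{\rm a)} On $I_n$ we have $|Y|+|V|\le\kappa_n^3\,\cG/\phi$.

{\rm b)} Suppose that $\sfg\not\equiv0$, that $\sfg=0$ where $s\le s_{n+1}/3$, and that $|\sfg|\le s_n^3\Ret(r\cdot\sfg)$. Then $W/\gamma$ is admissible, where $\gamma=p(t_n)$, and
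\[
s_n^{-C}\cG(t_n)\le|\gamma|\le s_n^C\cG(t_n).
\]
\end{lemma}

\begin{proof}
Put $\tilde p=p-\bar m\kappa^{-2}r\cdot V$ and $\mu=\kappa_n^2s_n^{-2}$. Using $r\cdot MV=\xi\cdot V$, $r\cdot\sfc=\lambda$ and $M\ge C^{-1}\nu^2$, we deduce from \eqref{eq:mode} that
\[
\tilde p'=\lambda\tilde p-r\cdot\sfg+O(s_n^C\kappa_n^{-2}|V|),\qquad|V|'\le-\mu|V|+C\kappa_n^2(|\tilde p|+|\sfg|).
\]
Since $\phi$ decreases, the second inequality gives
\begin{equation}\label{eq:V}
\phi(t)|V(t)|\le C\kappa_n^2\int^t\exp(-\mu(t-t'))\,\phi\,(|\tilde p|+|\sfg|)\,dt' .
\end{equation}
In particular $\int^t\phi|V|\le Cs_n^2(\int^t\phi|\tilde p|+\cG(t))$. We insert this into the equation for $\phi\tilde p$ and apply Gronwall's lemma to find
\begin{equation}\label{eq:ptilde}
\phi|\tilde p|\le s_n^C\cG,\qquad\Big|\phi\tilde p+\int^t\phi\;r\cdot\sfg\Big|\le\kappa_n^{-1}\cG .
\end{equation}
Part a) follows from \eqref{eq:V}, \eqref{eq:ptilde} and the equation for $Y$, because $\cG/\phi$ is increasing.

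For b) let $\gamma_0=-\int_{I_n}\phi\;r\cdot\sfg$. By assumption, $s_n^{-3}\cG(t_n)\le|\gamma_0|\le s_n^C\cG(t_n)$. If $s(t)\le25s_n$, then $t$ has distance at least $C^{-1}n^{-2}$ from the support of $\sfg$. For such $t$, \eqref{eq:V} and \eqref{eq:ptilde} yield
\[
\phi|V|\le s_n^C|\gamma_0|,\qquad\phi p=\gamma_0\big(1+O(\kappa_n^{-1/2})\big).
\]
This proves the bounds for $\gamma$ and the first two conditions for admissibility.

On the same interval, $U=V+p\,r_*$ satisfies
\[
U'=-\frac{\kappa^2}{\bar m}MU+O\big(s_n^C|\gamma_0|/\phi\big).
\]
So $U$ is damped at least at the rate $\mu$, and $|U|\le|p|$ for $s\le4s_n$. There we also get $|V|\le C\omega^{-2}|p|\le C\lambda|\gamma_0|/\phi$. Let $t_*$ be the time with $s(t_*)=4s_n$. Since $(1/\phi)'=\lambda/\phi$, we obtain for $t\in J_n$
\[
|Y(t)|\le C|Y(t_*)|+C|\gamma_0|/\phi(t).
\]
By a), $|Y(t_*)|\le\kappa_n^4|\gamma_0|/\phi(t_*)$. By Lemma \ref{lem:growth}, $\phi(t)/\phi(t_*)\le\exp(-s_n+o(s_n))$. Hence $|Y|\le C|p|\le n|p|$ on $J_n$.
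\end{proof}

Fix a smooth function $\chi$ with values in $[0,1]$, with $\chi=1$ on $[\frac12,2]$ and $\supp\chi\subset(\frac13,3)$. Put $\chi_n=\chi(s/s_n)$. The choice $\sfg=\chi_{n+1}\xi$ in Lemma \ref{lem:forced} shows that admissible waves exist for every $k\in\cK_n$.

The next proposition is the core of the construction. It rests on the fact that the interaction coefficient has one sign at all times, including the turn.

\begin{proposition}\label{prop:inter}
Let $W_1,W_2$ be admissible waves with frequencies $k',k''\in\cK_{n+1}$, and suppose that $k=k'-k''\in\cK_n$. Then the solution of
\[
\cL\widetilde W=2\chi_{n+1}\cN_2(W_1,\overline{W_2})
\]
with zero data at the left endpoint of $I_n$ has the form $\widetilde W=\gamma W$. Here $W$ is an admissible wave of frequency $k$ which depends continuously on $(W_1,W_2)$, and
\begin{gather}
\log|\gamma|=99s_n+o(s_n),\label{eq:gain}\\
|Y|+|V|\le\exp\big(-(s-s_n)_++o(s_n)\big)\quad\text{on }I_n,\label{eq:size}
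\end{gather}
where $Y,V$ belong to $W$.
\end{proposition}

\begin{proof}
Quantities belonging to $W_i$ carry the index $i$, and $\zeta_i=\zeta(V_i\otimes\xi_i)$. On $J_{n+1}$, admissibility, \eqref{eq:r} and Lemma \ref{lem:growth} give
\begin{gather*}
B\zeta_i=-\frac{K\psi\,p_i}{\omega_i}(b_0+o(1)),\qquad\xi_i\cdot V_i=-\frac{p_i}{\omega_i^2}(c_*+o(1)),\\
|V_i|\le C\frac{|p_i|}{\omega_i^2},\qquad|Y_i|\le2n|p_i| .
\end{gather*}
For the frequency $k$ we have $B\zeta_r=(b_0+o(1))/\omega$, $\;K\psi\;\xi\cdot r=(c_*+o(1))/\omega^2$ and $|r|\le C\omega^{-2}$.

The forcing in \eqref{eq:mode} is $\sfg=\chi_{n+1}(-\hat\cS\xi+i\hat q/\kappa)$, where
\[
\hat\cS=2\cS_2\big((Y_1\otimes\xi_1,V_1\otimes\xi_1),(\overline{Y_2}\otimes\xi_2,\overline{V_2}\otimes\xi_2)\big),\qquad|\hat q|\le s_n^C|p_1p_2| .
\]
We apply Lemma \ref{lem:quad} with $Z=r\otimes\xi$. The three main terms have the same sign, and we obtain
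\begin{equation}\label{eq:coeff}
r\cdot\sfg=\Big(\frac{c_*^2}{d}+o(1)\Big)\,\chi_{n+1}\,\frac{p_1\overline{p_2}}{\omega\omega_1\omega_2}\Big(\frac1\omega+\frac1{\omega_1}+\frac1{\omega_2}\Big).
\end{equation}
Indeed, the error in Lemma \ref{lem:quad} is at most
\[
Cn^2|p_1p_2|\Big(\frac1{\omega\omega_1\omega_2}+\sum_{i=1}^2\Big(\frac1{\omega\omega_i^2}+\frac1{\omega^2\omega_i}\Big)\Big),
\]
which is smaller than the main term by a factor $O(n^24^{-n})$. The contribution of $\hat q$ is $O(s_n^C\kappa_n^{-1}|p_1p_2|)$.

By admissibility, the argument of $p_1\overline{p_2}$ is $o(1)$. So \eqref{eq:coeff} gives $\Ret(r\cdot\sfg)\ge\chi_{n+1}|p_1p_2|$. Since $\omega_i^{-2},\omega^{-2}\le Cn^2s_n$, it follows that
\[
s_n^{-2}\chi_{n+1}|p_1p_2|\le|\sfg|\le s_n^3\chi_{n+1}|p_1p_2| .
\]
Thus Lemma \ref{lem:forced} b) applies and yields $\gamma$ and $W$. Continuity is clear, as $\gamma\ne0$.

On $J_{n+1}$ we have, by Lemma \ref{lem:growth},
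\[
\log(\phi|p_1p_2|)=\bar s_n-s_n-2(s-s_{n+1})_++o(s_n).
\]
This is at most $99s_n-2(s-s_{n+1})_++o(s_n)$. It equals $99s_n+o(s_n)$ for $s_{n+1}\le s\le(1+\frac1n)s_{n+1}$, which is a time interval of length at least $C^{-1}n^{-3}$ where $\chi_{n+1}=1$. This proves \eqref{eq:gain}, and also
\[
\cG/|\gamma|\le\exp\big(-2(s-s_{n+1})_++o(s_n)\big).
\]
Now \eqref{eq:size} follows from Lemma \ref{lem:forced} a), because $\bar s_n-s_n+2(s-s_{n+1})_+\ge(s-s_n)_+$.
\end{proof}

\section{An Approximate Solution}

For a function $f$ on $(0,T]\times\T^2$ and $\vartheta>0$ we write $f\prec\exp(-\vartheta s)$ if, for every $N$,
\[
\|f(t)\|_{H^N}\le\exp(-\vartheta s(t)+o(s(t)))\qquad\text{as }t\downarrow0 .
\]
For a displacement $w$, this notation includes the same bound for $\partial_tw-Aw$. Frequencies of level $n$ are $O(\kappa_n)$, and $s$ is comparable to $s_n$ on $I_n$. So for waves of level $n$ each spatial derivative costs only a factor $\exp(o(s))$.

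\begin{proposition}\label{prop:app}
There is $n_0$ such that for each $\ell\in[1,2]$ there exists a smooth real function $\wa$ on $(0,t_{n_0}]\times\T^2$ with
\[
\wa\prec\exp(-0.4\,s),\qquad\cR:=\cN(\wa)-\cL\wa\prec\exp(-1.18\,s),
\]
uniformly in $\ell$, and with
\begin{equation}\label{eq:lead}
-\overline{\divergence}\,\wa(t_n,y)=\exp(-0.4\,s_n)\big(\ell\cos(k_n\cdot y)+o(1)\big),
\end{equation}
uniformly in $y$.
\end{proposition}

\begin{proof}
Let $n_0$ be large. For $n\ge j\ge n_0$ define
\[
k_{n,j}=k_j+k_{j+1}+\dots+k_n\in\cK_n .
\]
We call $k_{n,n}=k_n$ the \emph{carrier} and the other $k_{n,j}$ the \emph{side bands} of level $n$. They satisfy
\[
k_{n+1,j}-k_{n+1,n+1}=k_{n,j},\qquad n\ge j\ge n_0 .
\]

\emph{Step 1: The waves.} There are admissible waves $W_{n,j}$ of frequency $k_{n,j}$ and numbers $\gamma_{n,j}$ such that, for all $n\ge j\ge n_0$,
\begin{equation}\label{eq:chain}
\gamma_{n,j}\,\cL W_{n,j}=2\chi_{n+1}\cN_2\big(W_{n+1,j},\overline{W_{n+1,n+1}}\big)\quad\text{on }I_n,
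\end{equation}
with zero data at the left endpoint of $I_n$. To see this, choose arbitrary admissible waves at some level $N$, and define those of the levels $N-1,\dots,n_0$ by Proposition \ref{prop:inter}. Then let $N\to\infty$ along a diagonal subsequence. This is possible because the sets of admissible waves on $J_n$ are compact and the map in Proposition \ref{prop:inter} is continuous. The resulting waves and numbers satisfy \eqref{eq:gain} and \eqref{eq:size}.

\emph{Step 2: The amplitudes.} Define
\[
\fa_{n,n}=\frac\ell2\exp(-0.4\,s_n),\qquad\fa_{n+1,j}=\frac{\fa_{n,j}}{\gamma_{n,j}\,\fa_{n+1,n+1}}\quad(n\ge j).
\]
If $|\fa_{n,j}|\le\exp(-0.4\,s_n)$, then \eqref{eq:gain} gives
\[
|\fa_{n+1,j}|\le\exp\big((-0.4-99+40)s_n+o(s_n)\big)\le\exp(-0.59\,s_{n+1}).
\]
By induction, $|\fa_{n,j}|\le\exp(-0.59\,s_n)$ for all side bands. Put
\[
C_n=\fa_{n,n}W_{n,n},\qquad S_n=\sum_{n_0\le j<n}\fa_{n,j}W_{n,j},\qquad w_n=2\Ret(C_n+S_n).
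\]
Then \eqref{eq:chain} implies
\begin{equation}\label{eq:wn}
\cL w_n=4\chi_{n+1}\Ret\cN_2\big(S_{n+1},\overline{C_{n+1}}\big).
\end{equation}
By \eqref{eq:size}, the following bounds hold on $I_n$:
\begin{equation}\label{eq:bounds}
\begin{aligned}
&S_n\prec\exp(-0.59\,s),&&w_n\prec\exp(-0.4\,s),\\
&w_n\prec\exp(-0.7\,s)\ \text{ where }\chi_n\ne1,\qquad&&w_n\prec\exp(-0.8\,s)\ \text{ outside }J_n .
\end{aligned}
\end{equation}

\emph{Step 3: The other quadratic terms.} We have
\begin{equation}\label{eq:split}
\cN_2(w_n,w_n)=4\Ret\cN_2(S_n,\overline{C_n})+f_n+\cN_2(2\Ret S_n,2\Ret S_n),
\end{equation}
where $f_n=2\Ret\cN_2(C_n,C_n+2S_n)+2\cN_2(C_n,\overline{C_n})$. Let $z_n$ solve $\cL z_n=\chi_nf_n$ on $I_n$ with zero data at the left endpoint.

The frequencies of $f_n$ are $0$ and $\pm(k_n+k_{n,j})$, with $k_n+k_{n,j}\in\cK_n$. By \eqref{eq:size}, the coefficients of $\chi_nf_n$ are bounded by $\exp(-0.8\,s_n-2(\bar s_n-s_n)+o(s_n))$. For the nonzero frequencies we apply Lemma \ref{lem:forced} a) and Lemma \ref{lem:growth}. The frequency $0$ obeys an ordinary differential equation with bounded coefficients. As $\bar s_n$ is nonincreasing in time, we find that $z_n$ satisfies the same bound as the coefficients of $\chi_nf_n$. Since $z_n$ vanishes before $J_n$, this gives
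\begin{equation}\label{eq:zn}
z_n\prec\exp(-0.8\,s).
\end{equation}

\emph{Step 4: The residual.} Let $\eta$ be smooth, with $\eta=0$ on $(-\infty,\frac14]$ and $\eta=1$ on $[\frac13,\infty)$. Put $\eta_n=\eta(s/s_n)$ and
\[
\wa=\sum_{n\ge n_0}\eta_n(w_n+z_n),
\]
where each term is extended by zero outside $I_n$. At any time at most two terms are nonzero, so $\wa\prec\exp(-0.4\,s)$. We have $\eta_n=1$ near the supports of $\chi_n$ and $\chi_{n+1}$, and $S_{n_0}=0$. Therefore \eqref{eq:wn} and \eqref{eq:split} give
\begin{align*}
\cR={}&\big(\cN(\wa)-\cN_2(\wa,\wa)\big)+\Big(\cN_2(\wa,\wa)-\sum_n\chi_n\cN_2(w_n,w_n)\Big)\\
&+\sum_n\chi_n\cN_2(2\Ret S_n,2\Ret S_n)-\sum_n[\cL,\eta_n](w_n+z_n).
\end{align*}
We estimate the four terms in turn.

The first is at least cubic in $\wa$, hence $\prec\exp(-1.2\,s)$.

The second consists of terms $(1-\chi_n)\cN_2(\eta_nw_n,\eta_nw_n)$, of products containing some $z_n$, and of products of $w_n$ with $w_{n+1}$. In a product of the last kind, one of the two levels is outside its interval $J$. By \eqref{eq:bounds} and \eqref{eq:zn}, all these terms are $\prec\exp(-1.2\,s)$.

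The third is $\prec\exp(-1.18\,s)$ by \eqref{eq:bounds}.

The commutator is supported where $s\le s_n/3$. There $w_n+z_n$ is of size $\exp(-0.4\,s_n+o(s_n))$, so this term is $\prec\exp(-1.2\,s)$.

Finally, $\wa=w_n+z_n+w_{n-1}$ at time $t_n$, for $n>n_0$. The carrier $2\Ret C_n$ contributes $\ell\exp(-0.4\,s_n)\cos(k_n\cdot y)$ to $-\overline{\divergence}\,\wa$. All other terms are bounded by $\exp(-0.59\,s_n+o(s_n))$. This proves \eqref{eq:lead}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Part a) was proved in Section 3. For part b) we look for a solution of \eqref{eq:LN} of the form $w=\wa+z$, where
\begin{equation}\label{eq:fix}
z=\Phi(z):=\cL^{-1}\big(\cN(\wa+z)-\cN(\wa)+\cR\big)
\end{equation}
and $z$ lies in the closed unit ball of $\E_T$.

\emph{Existence.} At a fixed time write $|w|_0=\|w\|_{H^4}+\|v\|_{H^3}$ and $|w|_1=|w|_0+\|v\|_{H^4}$. The $L_\infty$-norms of $G$, $\bar\nabla v$ and $v$ are bounded by $C|w|_0$. Since $\cS$ and $q$ vanish to second order, the usual product and composition estimates in $H^3$ give
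\begin{equation}\label{eq:lip}
\|\cN(w)-\cN(w')\|_{H^2}\le C(|w|_0+|w'|_0)\,|w-w'|_1+C(|w|_1+|w'|_1)\,|w-w'|_0
\end{equation}
whenever $|w|_0$ and $|w'|_0$ are small.

Let $w=\wa+z$ with $\|z\|_{\E_T}\le1$. Then $|w|_0\le C\exp(-s/3)$. Since $\nu^{-2}\le Cs^2$, both $\sup_{(0,T]}\nu^{-2}|w|_0$ and $\|\nu^{-1}|w|_1\|_{L_2(0,T)}$ are bounded by a quantity $\epsilon(T)$ which tends to zero with $T$. Hence \eqref{eq:lip} yields
\[
\|\cN(\wa+z)-\cN(\wa+z')\|_{\F_T}\le C\epsilon(T)\|z-z'\|_{\E_T}
\]
on the unit ball. Moreover $\|\cR\|_{\F_T}\to0$ as $T\to0$, because $1.18>11/10$. By Proposition \ref{prop:mr} there is $T>0$, independent of $\ell$, such that $\Phi$ is a contraction with constant $1/2$ which maps the unit ball into the ball of radius $1/2$. Let $z$ be its fixed point.

\emph{Smoothness.} We use the parameter trick of Angenent \cite{Ang90}. For $y_0\in\R^2$ let $\Phi_{y_0}$ be the map \eqref{eq:fix} with $\wa$ and $\cR$ replaced by their translates by $y_0$. By translation invariance, $\Phi_{y_0}$ is a contraction with fixed point $z(\cdot,\cdot+y_0)$.

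All spatial derivatives of $\wa$ and $\cR$ obey the bounds of Proposition \ref{prop:app}, and the higher derivatives of $\cN$ satisfy the multilinear analogues of \eqref{eq:lip}. So the map $(y_0,z)\mapsto\Phi_{y_0}(z)$ is of class $C^\infty$ on the product of $\R^2$ and the open unit ball. By the implicit function theorem, $y_0\mapsto z(\cdot,\cdot+y_0)\in\E_T$ is smooth. Thus all spatial derivatives of $z$ belong to $\E_T$, and
\[
z\prec\exp(-1.1\,s),\qquad w\prec\exp(-0.4\,s).
\]
The equation $\partial_tw=v+Aw$ and \eqref{eq:full} have smooth coefficients on $[0,T]$, and they express time derivatives in terms of spatial ones. Hence $w$ is smooth, and all its derivatives tend to zero as $t\downarrow0$. We extend $w$ by zero to $[-1,0]$.

\emph{Conclusion.} For small $T$ we have $\|G\|_\infty\le1/2$, so $X(t,\cdot)$ is a smooth diffeomorphism of $\R^2$. Formula \eqref{eq:lag} then defines a smooth solution $(u^\ell,h^\ell,a^\ell)$ of \eqref{eq:model}, \eqref{eq:data}, which equals the uniform solution for $t\le0$. Its periodicity follows from
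\[
X(t,y+2\pi k)=X(t,y)+2\pi\bF(t)k,\qquad k\in\Z^2 .
\]
Furthermore,
\[
h^\ell\circ X/\bar h-1=1/D-1=-\overline{\divergence}\,w+O(|G|^2).
\]
Together with \eqref{eq:lead} and the bounds for $z$ and $w$, this gives \eqref{eq:pattern}.

For part c), note that $\|G\|_\infty+\|\bar\nabla v\|_\infty\le C\exp(-s/3)=o(\nu)$ as $t\downarrow0$. The eigenvalues of $A$ are at least $d\nu/2$, and we have $\tr A=d>\triangle_{\min}$ and $\bar a\le a_0<1$. So all assertions of c) hold after decreasing $T$ once more. \qed

\begin{thebibliography}{BDHH22}

\bibitem[ABC22]{ABC22} D.~Albritton, E.~Bru\'e, M.~Colombo, \emph{Non-uniqueness of Leray solutions of the forced Navier--Stokes equations}. Ann. of Math. 196 (2022), 415--455.

\bibitem[Ang90]{Ang90} S.~Angenent, \emph{Nonlinear analytic semiflows}. Proc. Roy. Soc. Edinburgh Sect. A 115 (1990), 91--107.

\bibitem[BLTT26]{BLTT26} D.~W.~Boutros, X.~Liu, M.~Thomas, E.~S.~Titi, \emph{A mathematical study of an elastic-viscous-plastic sea-ice model with the Kelvin--Voigt rheology}. arXiv:2604.26295.

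\bibitem[Bra25]{Bra25} F.~Brandt, \emph{Well-posedness of Hibler's parabolic-hyperbolic sea ice model}. arXiv:2405.20198.

\bibitem[BDHH22]{BDHH22} F.~Brandt, K.~Disser, R.~Haller-Dintelmann, M.~Hieber, \emph{Rigorous analysis and dynamics of Hibler's sea ice model}. J. Nonlinear Sci. 32 (2022), Paper No. 50.

\bibitem[BMS21]{BMS21} J.~Burczak, S.~Modena, L.~Sz\'ekelyhidi, \emph{Non uniqueness of power-law flows}. Comm. Math. Phys. 388 (2021), 199--243.

\bibitem[CP25]{CP25} M.~P.~Coiculescu, S.~Palasek, \emph{Non-uniqueness of smooth solutions of the Navier--Stokes equations from critical data}. arXiv:2503.14699.

\bibitem[CJS87]{CJS87} F.~Colombini, E.~Jannelli, S.~Spagnolo, \emph{Non-uniqueness in hyperbolic Cauchy problems}. Ann. of Math. 126 (1987), 495--524.

\bibitem[DGH25]{DGH25} R.~Denk, F.~Gmeineder, M.~Hieber, \emph{On the singular limit in Hibler's sea ice model}. arXiv:2511.09327.

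\bibitem[DD25]{DD25} S.~Dingel, K.~Disser, \emph{Global existence and uniqueness for Hibler's visco-plastic sea-ice model}. arXiv:2508.16537.

\bibitem[Gra99]{Gra99} J.~M.~N.~T.~Gray, \emph{Loss of hyperbolicity and ill-posedness of the viscous-plastic sea ice rheology in uniaxial divergent flow}. J. Phys. Oceanogr. 29 (1999), 2920--2929.

\bibitem[GK95]{GK95} J.~M.~N.~T.~Gray, P.~D.~Killworth, \emph{Stability of the viscous-plastic sea ice rheology}. J. Phys. Oceanogr. 25 (1995), 971--978.

\bibitem[Gre00]{Gre00} E.~Grenier, \emph{On the nonlinear instability of Euler and Prandtl equations}. Comm. Pure Appl. Math. 53 (2000), 1067--1091.

\bibitem[GLS13]{GLS13} O.~Guba, J.~Lorenz, D.~Sulsky, \emph{On well-posedness of the viscous-plastic sea ice model}. J. Phys. Oceanogr. 43 (2013), 2185--2199.

\bibitem[Hib79]{Hib79} W.~D.~Hibler, \emph{A dynamic thermodynamic sea ice model}. J. Phys. Oceanogr. 9 (1979), 815--846.

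\bibitem[LTT22]{LTT22} X.~Liu, M.~Thomas, E.~S.~Titi, \emph{Well-posedness of Hibler's dynamical sea-ice model}. J. Nonlinear Sci. 32 (2022), Paper No. 49.

\bibitem[LTT26]{LTT26} X.~Liu, M.~Thomas, E.~S.~Titi, \emph{Plastic limit of a viscoplastic Burgers equation -- A toy model for sea-ice dynamics}. arXiv:2601.06489.

\bibitem[Met93]{Met93} G.~M\'etivier, \emph{Counterexamples to Holmgren's uniqueness for analytic non linear Cauchy problems}. Invent. Math. 112 (1993), 217--222.

\bibitem[Pli61]{Pli61} A.~Pli\'s, \emph{A smooth linear elliptic differential equation without any solution in a sphere}. Comm. Pure Appl. Math. 14 (1961), 599--617.

\bibitem[Pri05]{Pri05} R.~S.~Pritchard, \emph{Stability of sea ice dynamics models: Viscous-plastic rheology, replacement closure, and tensile cutoff}. J. Geophys. Res. 110 (2005), doi:10.1029/2003JC001875.

\bibitem[Sch26]{Sch26} H.~Schneider, \emph{Weak solutions for the unregularised Hibler momentum equation with degenerate coefficients}. arXiv:2609.12925.

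\bibitem[Vis18]{Vis18} M.~Vishik, \emph{Instability and non-uniqueness in the Cauchy problem for the Euler equations of an ideal incompressible fluid, Part I}. arXiv:1805.09426.

\end{thebibliography}

\end{document}
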